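\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Circle}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\begin{document}

\title{Large global solutions of the viscous De Gregorio equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 35B65, 35B40, 58D05}
\keywords{De Gregorio equation, fractional dissipation, global regularity, Fisher information}

\begin{abstract}
We prove that the De Gregorio equation on the circle with dissipation $\nu\Lambda^{\sigma}$, $0<\sigma\le 2$, has a global smooth solution for every smooth odd initial vorticity with one sign on a half period. There is no smallness assumption, and the bound on the vorticity does not depend on $\nu$. We also describe the relaxation to the ground state uniformly in small viscosity, and we extend global regularity to an open cone of data without symmetry. The proofs rest on a weighted Fisher information which is decreased both by the nonlinearity and by the dissipation.
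\end{abstract}

\maketitle

% ----------------------------------------------------------------

\section{Introduction}
\label{sec:introduction}

Whether vortex stretching can produce a singularity in a viscous fluid is a question which is difficult even for one-dimensional models. The model of Constantin, Lax and Majda \cite{CLM85} keeps the stretching term and drops convection, and its solutions blow up. Schochet \cite{Sch86} found that viscosity does not prevent this, and can even make the singularity appear sooner. De Gregorio \cite{DeG90} restored the convective term. With dissipation included, his equation on the circle $\Circle=\R/2\pi\Z$ is the case $\alpha=1$ of
\begin{equation}\label{eq:DG}
    \omega_t+u\,\omega_x-u_x\,\omega+\nu\Lambda^{\sigma}\omega=0,\qquad \omega=\Lambda^{\alpha}u .
\end{equation}
Here $\Lambda=H\partial_x$, where $H$ is the Hilbert transform, both $\omega$ and $u$ have mean zero, and
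\begin{equation*}
    \nu\ge 0,\qquad 0<\sigma\le 2,\qquad \alpha\ge 1 .
\end{equation*}
We use the sign convention of Escher, Kolev and Wunsch \cite{EKW12}; many authors replace $\omega$ by $-\omega$. In the framework of \cite{EKW12}, equation \eqref{eq:DG} with $\nu=0$ is the Euler equation, with parameter $a=-1$ and inertia operator $\Lambda^\alpha$, of a right-invariant connection on a group of circle diffeomorphisms. The case $\nu>0$ is the corresponding Navier--Stokes equation. It has no energy inequality, and no coercive a priori bound is known for general data.

For $\alpha=1$ and $\nu=0$, global regularity was conjectured on numerical grounds in \cite{OSW08}. Lei, Liu and Ren \cite{LLR20} proved it for vorticities of one sign. The \emph{ground states} $\lambda\sin(x-x_0)$ are asymptotically stable \cite{JSS19,LLR20}. For vorticities which change sign, the basic test case is the cone
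\begin{equation*}
    \K:=\{\omega\in H^1(\Circle);\ \omega \text{ is odd and } \omega\ge 0 \text{ on } [0,\pi]\}.
\end{equation*}
(The opposite sign is obtained by a rotation.) This sign and symmetry pattern is a standard source of singularities:
\begin{itemize}
  \item on the real line, smooth data of this type blow up \cite{CHH21};
  \item on the circle, some data in $\K$ blow up, and they can be taken in $H^s$ for any $s<3/2$ \cite{Che25};
  \item if the convective term is multiplied by any factor in $(0,1)$, the solution with datum $\sin x$ blows up \cite{HQS26}.
\end{itemize}
Chen \cite{Che25} and Hou, Qin and Song \cite{HQS26} showed that sufficiently regular data in $\K$ are nevertheless global for the inviscid periodic equation, under mild additional hypotheses.

Much less is known for $\nu>0$. The local theory is in \cite{Wun11}, and small periodic data are global when $\sigma\ge1$ \cite{ALSS24}. If the convective term is halved or removed, there are explicit periodic solutions which blow up in spite of a dissipation of order one \cite{SLSA24}. On the line, for odd data of the singular sign, a blow-up criterion is available \cite{Che20}. We know of no global result for large sign-changing solutions of the periodic viscous De Gregorio equation. The inviscid arguments do not carry over, because they use the transport of $\omega$ by the flow, and in particular the conservation of $\omega_x(t,0)$. Dissipation destroys this conservation law, and it can increase $\omega_x(t,0)$.

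Our main result settles the problem on the whole cone $\K$, for every order of dissipation.

\begin{thm}\label{thm:main}
Let $\alpha\ge1$, $0<\sigma\le2$ and $\nu\ge0$. For every smooth $\omega_0\in\K$, equation \eqref{eq:DG} has a unique global smooth solution, and
\begin{equation}\label{eq:mainbound}
    \norm{\omega(t)}_{L^\infty}\le C\,e^{-\nu t}\norm{\omega_0}_{C^3},\qquad t\ge0,
\end{equation}
where $C$ depends only on $\alpha$. If $\nu>0$, then every $\omega_0\in\K$ gives a global solution, which is smooth for $t>0$.
\end{thm}

So Schochet's phenomenon does not occur in $\K$. Dissipation never creates a singularity there, and any amount of it, of any order, removes the singularities of \cite{Che25}.

Let $\K_+$ be the set of smooth $\omega\in\K$ which are positive on $(0,\pi)$ and have simple zeros at $0$ and $\pi$. For these data the higher modes die out in a time of order one, long before the viscous time $1/\nu$. Set $\tau_\nu(t):=\int_0^te^{-\nu s}\,ds$.

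\begin{thm}\label{thm:relax}
Let $\alpha\ge1$, $0<\sigma\le2$ and $\omega_0\in\K_+$, and let $\omega^\nu$ be the solution with viscosity $\nu$. There are $c,C,\nu_0>0$ and numbers $\lambda_\nu>0$, with $\lambda_0=\omega_0'(0)$, such that
\begin{equation}\label{eq:relax}
    \norm{e^{\nu t}\omega^\nu(t)-\lambda_\nu\sin x}_{L^\infty}\le C e^{-c(\tau_\nu(t)+\nu t)}
\end{equation}
for all $t\ge0$ and $0\le\nu\le\nu_0$. Moreover
\begin{equation}\label{eq:limit}
    \lim_{\nu\to0}\ \sup_{t\ge0}\ \norm{e^{\nu t}\omega^\nu(t)-\omega^0(t)}_{L^\infty}=0 .
\end{equation}
\end{thm}

Global regularity also survives a breaking of the symmetry, by an amount which is proportional to the size of the data and independent of $\nu$.

\begin{thm}\label{thm:open}
Let $\alpha=1$ and $0<\sigma\le2$. There is a set $\mathcal U\supset\K_+$ of smooth functions of mean zero which is open for the $H^3$ norm, is invariant under rotations and under multiplication by positive constants, and has the following property. For each $\omega_0\in\mathcal U$ and each $\nu\ge0$ the solution of \eqref{eq:DG} is global, and $\norm{\omega(t)}_{H^1}\le Ce^{-\nu t}$ with $C$ independent of $t$ and $\nu$.
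\end{thm}

We do not treat arbitrary sign-changing data, for which the viscous problem remains open. For $\alpha=\sigma=2$, equation \eqref{eq:DG} is the Proudman--Johnson equation, where global existence is known from a maximum principle \cite{CO00}.

The three theorems come from one Lyapunov functional,
\begin{equation}\label{eq:E}
    E(\omega):=\int_0^\pi(1+\cos x)\,\frac{g_x^2}{g}\,dx,\qquad g:=\frac{\omega}{\sin x}.
\end{equation}
It is modelled on the discovery of \cite{LLR20} that the Fisher information $\int\omega_x^2/\omega$ of a positive inviscid solution is conserved. The weight in \eqref{eq:E} matches the one used in \cite{LLR20} for the linearized equation. A monotone Fisher information is also what excludes blow-up for the Landau equation \cite{GS25}. The new point here is that $E$ decreases along \emph{large} sign-changing solutions. Its derivative consists of a transport term and a quadratic form of the wrong sign. The positivity of the Green function bounds the transport term by a second quadratic form, and the difference of the two forms turns out to be a sum of squares.

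Section~\ref{sec:settings} collects the local theory and the properties of the cone. The monotonicity of $E$ is proved in Section~\ref{sec:lyapunov}. Theorems~\ref{thm:main} and~\ref{thm:relax} are deduced in Section~\ref{sec:cone}, and Theorem~\ref{thm:open} in Section~\ref{sec:open}. The standard energy estimates and the computation with Fourier coefficients are carried out in two appendices.

% ----------------------------------------------------------------

\section{Settings}
\label{sec:settings}

We fix $\alpha$ and $\sigma$. Constants $c,C>0$ never depend on $\nu$ unless this is said. For functions of mean zero we use the norms $\norm{f}_{H^k}:=\norm{\partial_x^kf}_{L^2}$. The mean of $\omega$ is preserved by \eqref{eq:DG}, because $\int u_x\Lambda^\alpha u=0$. The equation is invariant under rotations, under $\omega(x)\mapsto-\omega(-x)$, and under the scaling
\begin{equation}\label{eq:scaling}
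    \omega(t,x)\mapsto\lambda\,\omega(\lambda t,x),\qquad \nu\mapsto\lambda\nu\qquad(\lambda>0).
\end{equation}
The following facts are standard. Their proof is recalled in Appendix~\ref{sec:local}.

\begin{prop}\label{prop:local}
Every smooth $\omega_0$ of mean zero gives a unique maximal smooth solution of \eqref{eq:DG}. Moreover:
\begin{enumerate}
  \item[(a)] If $\norm{\omega(t)}_{L^\infty}$ is bounded on a finite interval $[0,T)$, the solution extends beyond $T$. If it decays exponentially on $[0,\infty)$, then $\norm{\omega(t)}_{H^1}\to0$.
  \item[(b)] Let $\bar\omega$ be a smooth solution on $[0,T]$ with viscosity $\bar\nu\ge0$. If smooth data tend to $\bar\omega(0)$ in $H^3$ and $\nu\to\bar\nu$, the corresponding solutions eventually exist on $[0,T]$ and tend to $\bar\omega$ in $C([0,T],H^2)$.
  \item[(c)] There is $c_0>0$ such that, if $\norm{\omega_0}_{H^1}\le c_0\nu$, the solution is global and $\norm{\omega(t)}_{H^1}\le2e^{-\nu t}\norm{\omega_0}_{H^1}$.
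  \item[(d)] If $\nu>0$ and $\omega_0$ is only in $H^1$, there is a unique solution in $C([0,T],H^1)$ for some $T>0$. It is smooth for $t>0$, and it is the $L^2$ limit as $\varepsilon\to0$ of the solutions with data $e^{\varepsilon\partial_x^2}\omega_0$.
\end{enumerate}
\end{prop}

If $\omega$ is smooth and odd, it vanishes at $0$ and $\pi$, so $g=\omega/\sin x$ is a smooth even function on $\Circle$. We have $\omega\in\K$ if and only if $g\ge0$, and $\omega\in\K_+$ if and only if $g>0$.

\begin{lem}\label{lem:kernel}
The semigroup $e^{-t\Lambda^\sigma}$ preserves $\K$ and $\K_+$. On odd functions,
\begin{equation*}
    \Lambda^{-\alpha}f(x)=\int_0^\pi G(x,y)f(y)\,dy,\qquad 0<x<\pi,
\end{equation*}
where $G$ is symmetric and integrable, and $G(x,y)\ge\kappa\sin x\sin y$ for some $\kappa=\kappa(\alpha)>0$.
\end{lem}

\begin{proof}
On odd functions, $e^{s\partial_x^2}$ is given by the Dirichlet heat kernel of $(0,\pi)$,
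\begin{equation*}
    P_s(x,y)=\frac2\pi\sum_{n\ge1}e^{-n^2s}\sin nx\sin ny\ge0 .
\end{equation*}
By Bochner's subordination formula, there are probability measures $\rho_t$ on $[0,\infty)$ with
\begin{equation}\label{eq:subord}
    \int e^{-zs}\,\rho_t(ds)=e^{-tz^{\sigma/2}}\quad(z\ge0),\qquad e^{-t\Lambda^\sigma}=\int e^{s\partial_x^2}\,\rho_t(ds).
\end{equation}
Hence $\K$ is preserved. So is $\K_+$, since $e^{-t\Lambda^\sigma}\sin x=e^{-t}\sin x$. Next,
\begin{equation*}
    G=\frac1{\Gamma(\alpha/2)}\int_0^\infty s^{\alpha/2-1}P_s\,ds .
\end{equation*}
From $\abs{\sin nx}\le n\sin x$ we get $P_s(x,y)\ge\pi^{-1}e^{-s}\sin x\sin y$ for $s\ge1$, which gives the lower bound.
\end{proof}

Odd data give odd solutions, by uniqueness. For these, \eqref{eq:DG} reads
\begin{equation}\label{eq:g}
    g_t+ug_x=(Su)\,g-\nu\,\frac{\Lambda^\sigma\omega}{\sin x},\qquad Su:=u_x-u\cot x=\sin x\,\Big(\frac u{\sin x}\Big)_x .
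\end{equation}

\begin{lem}\label{lem:invariance}
A smooth solution which starts in $\K$, respectively in $\K_+$, stays there.
\end{lem}

\begin{proof}
The function $\gamma(t):=\min g(t,\cdot)$ is locally Lipschitz. For almost every $t$ we have $\gamma'(t)=g_t(t,x_0)$, where $x_0$ is a minimum point. Now $f:=\omega(t)-\gamma\sin x$ lies in $\K$. By Lemma~\ref{lem:kernel}, the value of $e^{-s\Lambda^\sigma}f/\sin x$ at $x_0$ is nonnegative for $s\ge0$, and it vanishes for $s=0$. Differentiating in $s$ gives $-\Lambda^\sigma\omega/\sin x\ge-\gamma$ at $x_0$. Therefore \eqref{eq:g} yields
\begin{equation*}
    \gamma'\ge-(\norm{Su}_{L^\infty}+\nu)\abs{\gamma},
\end{equation*}
and both claims follow from Gronwall's lemma.
\end{proof}

The functional $E$ measures the distance to the ground states. We write $\omega_1:=\frac2\pi\int_0^\pi\omega\sin x\,dx$ for the first sine coefficient of $\omega$.

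\begin{lem}\label{lem:sup}
Let $\omega\in\K_+$, $E=E(\omega)$ and $p=\omega_x(0)$. Then
\begin{equation}\label{eq:pointwise}
    \big|\sqrt{g(x)}-\sqrt p\,\big|^2\le\frac E4\tan\frac x2\quad(0\le x<\pi),\qquad \abs{\sqrt{\omega_1}-\sqrt p\,}\le\sqrt E,
\end{equation}
and
\begin{equation}\label{eq:sup}
    \norm{\omega-\omega_1\sin x}_{L^\infty}\le4\big(\sqrt{\omega_1E}+E\big).
\end{equation}
\end{lem}

\begin{proof}
We have $g(0)=p$ and $E=8\int_0^\pi\cos^2(x/2)\,(\sqrt g)_x^2\,dx$, so the first bound is the Cauchy--Schwarz inequality. Multiplying it by $\sin x$, we get
\begin{equation*}
    \big|\sqrt\omega-\sqrt{p\sin x}\,\big|^2\le E/2\quad\text{on }[0,\pi].
\end{equation*}
For the measure $\frac2\pi\sin x\,dx$ on $(0,\pi)$, whose mass is less than $2$, the functions $\sqrt\omega$ and $\sqrt{p\sin x}$ have $L^2$ norms $\sqrt{\omega_1}$ and $\sqrt p$. This gives the second bound. Hence $|\sqrt\omega-\sqrt{\omega_1\sin x}|\le2\sqrt E$, and \eqref{eq:sup} follows.
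\end{proof}

% ----------------------------------------------------------------

\section{The Fisher information as a Lyapunov functional}
\label{sec:lyapunov}

\begin{thm}\label{thm:lyapunov}
There is $c_*=c_*(\alpha)>0$ such that every solution of \eqref{eq:DG} in $\K_+$ satisfies
\begin{equation}\label{eq:lyapunov}
    \frac{d}{dt}E(\omega)\le-\big(c_*\,\omega_1+2^{\sigma/2}\nu\big)\,E(\omega).
\end{equation}
\end{thm}

The functional $E$ is differentiable on $\K_+$, and we denote its differential at $\omega$ by $dE_\omega$. We estimate the contributions of the nonlinearity and of the dissipation separately, in Propositions~\ref{prop:nonlinear} and~\ref{prop:dissipation}. Their sum is \eqref{eq:lyapunov}. In this section all integrals in $x$ and $y$ are over $(0,\pi)$, and
\begin{equation*}
    \theta:=(1+\cos x)\,g_x .
\end{equation*}
This is a smooth odd function which depends linearly on $\omega$.

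The main ingredient is an inequality between quadratic forms, which needs no sign condition. It is proved in Appendix~\ref{sec:proof_prop}.

\begin{prop}\label{prop:quadratic}
Let $\omega$ be smooth and odd, and let $u=\Lambda^{-\alpha}\omega$. Then
\begin{equation*}
    2\int\theta\,(Su)_x\,dx\le\frac12\int\theta\,\Lambda^{-\alpha}\theta\,dx-c_1\Big(\int\theta\sin2x\,dx\Big)^2,\qquad c_1:=\frac{2^{-\alpha}}{9\pi}.
\end{equation*}
\end{prop}

\begin{prop}\label{prop:nonlinear}
Let $\omega\in\K_+$ and $u=\Lambda^{-\alpha}\omega$. Then
\begin{equation*}
    dE_\omega(u_x\omega-u\omega_x)\le-c_*\,\omega_1E(\omega).
\end{equation*}
\end{prop}

\begin{proof}
Denote the left-hand side by $\dot E$.

1) By \eqref{eq:g}, the variation of $g$ is $\dot g=-ug_x+(Su)g$. Hence that of $F:=g_x^2/g$ is
\begin{equation*}
    \dot F=-uF_x+(Su-2u_x)F+2g_x(Su)_x .
\end{equation*}
We multiply by $1+\cos x$ and integrate by parts. The coefficient of $F$ becomes
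\begin{equation*}
    -u\sin x+(1+\cos x)(Su-u_x)=-\frac{(1+\cos x)\,u}{\sin x}.
\end{equation*}
Let $r:=\theta/\omega$, which is smooth because $g>0$. Since $2/(1+\cos x)=1+\tan^2(x/2)$, we obtain
\begin{equation}\label{eq:Edot}
    \dot E=-\frac12\int\Big(1+\tan^2\frac x2\Big)u\,\omega\,r^2\,dx+2\int\theta\,(Su)_x\,dx .
\end{equation}

2) The symmetry of the Green function gives
\begin{equation}\label{eq:schur}
    \int u\,\omega\,r^2\,dx-\int\theta\,\Lambda^{-\alpha}\theta\,dx=\frac12\iint G(x,y)\,\omega(x)\omega(y)\big(r(x)-r(y)\big)^2dx\,dy .
\end{equation}
Let $M:=\frac\pi2\omega_1$, so that $d\mu:=M^{-1}\omega\sin x\,dx$ is a probability measure, and let $\bar r:=\int r\,d\mu$. By Lemma~\ref{lem:kernel}, the right-hand side of \eqref{eq:schur} is at least $\kappa M^2\int(r-\bar r)^2d\mu$, and $u\ge\kappa M\sin x$. Also $\int\theta\sin2x\,dx=2M\int r\cos x\,d\mu$. Inserting these facts and Proposition~\ref{prop:quadratic} in \eqref{eq:Edot}, we find
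\begin{equation*}
    -\frac{\dot E}{M^2}\ge\frac\kappa2\int(r-\bar r)^2d\mu+\frac\kappa2\int r^2\tan^2\frac x2\,d\mu+4c_1\Big(\int r\cos x\,d\mu\Big)^2 .
\end{equation*}

3) Since $0\le1-\cos x\le\tan(x/2)$, we have
\begin{equation*}
    \bar r^{\,2}\le2\Big(\int r\cos x\,d\mu\Big)^2+2\int r^2\tan^2\frac x2\,d\mu .
\end{equation*}
Therefore
\begin{equation*}
    -\dot E\ge c\,M^2\int\Big(1+\tan^2\frac x2\Big)r^2\,d\mu=2c\,ME,
\end{equation*}
with $c$ depending only on $\kappa$ and $c_1$.
\end{proof}

For the dissipation we use a weighted version of the classical computation of Bakry and \'Emery \cite{BE85}.

\begin{prop}\label{prop:dissipation}
Let $\omega\in\K_+$. Then $dE_\omega(-\Lambda^\sigma\omega)\le-2^{\sigma/2}E(\omega)$.
\end{prop}

\begin{proof}
Let $\omega$ first evolve by the heat equation $\omega_s=\omega_{xx}$. Then $g_s=\Delta g-g$, where $\Delta:=\partial_x^2+2\cot x\,\partial_x$. Hence $g_{xs}=\Delta g_x-(1+2/\sin^2x)g_x$, and $F=g_x^2/g$ satisfies
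\begin{equation*}
    F_s=\Delta F-2g\big((\log g)_{xx}\big)^2-\Big(1+\frac4{\sin^2x}\Big)F .
\end{equation*}
The function $F$ vanishes to second order at $0$ and $\pi$. We may thus integrate by parts without boundary terms:
\begin{equation*}
    \int(1+\cos x)\,\Delta F\,dx=\int\Big(\cos x+\frac{2(1+\cos x)}{\sin^2x}\Big)F\,dx .
\end{equation*}
It follows that
\begin{equation*}
    \frac{dE}{ds}\le-\int\Big(1+\frac{2(1+\cos x)}{\sin^2x}\Big)F\,dx\le-2E,
\end{equation*}
so that $E(e^{s\partial_x^2}\omega)\le e^{-2s}E(\omega)$. The integrand of $E$ is convex in $(g,g_x)$. By \eqref{eq:subord} and Jensen's inequality,
\begin{equation*}
    E(e^{-t\Lambda^\sigma}\omega)\le E(\omega)\int e^{-2s}\rho_t(ds)=e^{-2^{\sigma/2}t}E(\omega).
\end{equation*}
Differentiating at $t=0$ gives the claim.
\end{proof}

% ----------------------------------------------------------------

\section{The flow on the cone $\K$}
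\label{sec:cone}

By \eqref{eq:sup}, it remains to control the amplitude $\omega_1$. It is not monotone, but it can only change at the expense of $E$. For a solution in $\K_+$ we set
\begin{equation*}
    m(t):=e^{\nu t}\omega_1(t)>0,\qquad \EE(t):=e^{\nu t}E(\omega(t)).
\end{equation*}

\begin{prop}\label{prop:ode}
There are $C,K>0$, depending only on $\alpha$, such that
\begin{align}
    \EE'&\le-\big(c_*e^{-\nu t}m+(2^{\sigma/2}-1)\nu\big)\,\EE, \label{eq:odeE}\\
    \abs{m'}&\le Ce^{-\nu t}(m+\EE)^{3/2}\,\EE^{1/2}. \label{eq:odem}
\end{align}
If $m\ge\EE$ on an interval $[t_1,t_2]$, then
\begin{equation}\label{eq:variation}
    \big|\sqrt{m(t_2)}-\sqrt{m(t_1)}\,\big|\le K\sqrt{\EE(t_1)} .
\end{equation}
\end{prop}

\begin{proof}
Inequality \eqref{eq:odeE} is Theorem~\ref{thm:lyapunov}. From \eqref{eq:DG} we get
\begin{equation*}
    \omega_1'+\nu\omega_1=\frac2\pi\int_0^\pi\omega\,(2u_x\sin x+u\cos x)\,dx .
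\end{equation*}
As $\alpha\ge1$, the right-hand side is a bounded quadratic form in $\omega\in L^2$, and it vanishes at $\omega=\sin x$. Its absolute value is therefore at most $C\delta(\omega_1+\delta)$, where $\delta=\norm{\omega-\omega_1\sin x}_{L^\infty}$. With \eqref{eq:sup} this gives \eqref{eq:odem}. Where $m\ge\EE>0$, the two inequalities imply
\begin{equation*}
    \big|(\sqrt m)'\big|\le Ce^{-\nu t}m\sqrt\EE\le-K(\sqrt\EE)' .
\end{equation*}
If $\EE$ vanishes at some time, then $\EE$ and $m'$ vanish from that time on. This proves \eqref{eq:variation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let first $\omega_0\in\K_+$. By Lemma~\ref{lem:invariance} the solution stays in $\K_+$, and $\EE\le\EE(0)$. Applying \eqref{eq:variation} on the intervals where $m>\EE(0)$, we get
\begin{equation}\label{eq:mbound}
    \sqrt{m(t)}\le\sqrt{m(0)}+(K+1)\sqrt{\EE(0)} .
\end{equation}
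Together with \eqref{eq:sup}, this yields
\begin{equation*}
    \norm{\omega(t)}_{L^\infty}\le Ce^{-\nu t}\big(m(0)+E(\omega_0)\big).
\end{equation*}
A smooth nonnegative function on $\Circle$ satisfies $g_x^2\le2g\norm{g_{xx}}_{L^\infty}$, by Taylor's formula. Hence $E(\omega_0)\le C\norm{\omega_0}_{C^3}$, and \eqref{eq:mainbound} holds as long as the solution exists.

For an arbitrary smooth $\omega_0\in\K$, we apply this to $\omega_0+\varepsilon\sin x\in\K_+$ and let $\varepsilon\to0$. By Proposition~\ref{prop:local}(b), the bound \eqref{eq:mainbound} again holds as long as the solution exists. By Proposition~\ref{prop:local}(a), the solution is global.

Finally let $\nu>0$ and $\omega_0\in\K$. By Proposition~\ref{prop:local}(d) and Lemmas~\ref{lem:kernel} and~\ref{lem:invariance}, the local solution is a smooth element of $\K$ for small $t>0$. It is therefore global.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
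Constants may now depend on $\omega_0$ and $\sigma$. The task is to bound $m$ from below, uniformly in $t$ and in small $\nu$.

For $\nu=0$, equation \eqref{eq:g} shows that $g(t,0)=p:=\omega_0'(0)$ for all $t$. By \eqref{eq:pointwise} and $E\le E(\omega_0)$, we have $g\ge p/4$ on a fixed interval $[0,x_0]$. Hence $m\ge2m_*$ for all $t$, with some $m_*>0$.

Choose $T$ so large that
\begin{equation*}
    (K+1)^2E(\omega_0)\,e^{-c_*m_*T/2}\le m_*/4 .
\end{equation*}
By Proposition~\ref{prop:local}(b), there is $\nu_0>0$ such that, for $\nu\le\nu_0$, we have $m\ge m_*$ on $[0,T]$ and $\tau_\nu(T)\ge T/2$. Then \eqref{eq:odeE} gives $(K+1)\sqrt{\EE(T)}\le\sqrt{m_*}/2$. For $t\ge T$, and as long as $m\ge\EE$, we deduce from \eqref{eq:variation} that
\begin{equation*}
    \sqrt{m(t)}\ge\sqrt{m_*}-K\sqrt{\EE(T)}\ge\tfrac12\sqrt{m_*}+\sqrt{\EE(t)} .
\end{equation*}
So the condition $m\ge\EE$ never fails after time $T$, and $m\ge m_*/4$ for all $t\ge0$.

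Now \eqref{eq:odeE} gives $\sqrt{\EE(t)}\le Ce^{-c(\tau_\nu(t)+\nu t)}$. By \eqref{eq:odem} and \eqref{eq:mbound}, we have $\abs{m'}\le C\tau_\nu'\sqrt\EE$. Thus $m$ has a limit $\lambda_\nu\ge m_*/4$, and $\abs{m(t)-\lambda_\nu}\le Ce^{-c(\tau_\nu(t)+\nu t)}$. With \eqref{eq:sup} this proves \eqref{eq:relax}. The second bound in \eqref{eq:pointwise} shows that $\lambda_0=p$.

By \eqref{eq:relax}, the function $e^{\nu t}\omega^\nu(t)$ stays within $2Ce^{-c\tau_\nu(T')}$ of its value at $T'$ for all $t\ge T'$. On $[0,T']$ it converges uniformly to $\omega^0$, by Proposition~\ref{prop:local}(b). Letting $\nu\to0$ and then $T'\to\infty$ gives \eqref{eq:limit}.
\end{proof}

% ----------------------------------------------------------------

\section{Solutions without symmetry}
\label{sec:open}

In this section $\alpha=1$, and integrals are over $\Circle$. We show that a neighbourhood of the ground state, independent of $\nu$, consists of global solutions, and that every inviscid solution in $\K_+$ enters it. The dissipation is a singular perturbation. We handle it with a strong and a weak norm, as is done for transfer operators in \cite{KL99}.

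For $\eta$ of mean zero, let $W:=1+\cos x$ and
\begin{equation*}
    Y^2:=\int W\eta_{xx}^2\,dx,\qquad Z^2:=\int\eta_x^2\,dx,\qquad \norm{\eta}_X^2:=Y^2+K_0Z^2,
\end{equation*}
where $K_0\ge1$ is fixed in Lemma~\ref{lem:LY} below. Since $W$ vanishes only at $\pi$, we have $\abs{\eta_x(0)}\le C\norm{\eta}_X$. If $\omega_x(0)>0$, we set
\begin{equation*}
    d(\omega):=\norm{\frac{\omega}{\omega_x(0)}-\sin x}_X .
\end{equation*}

\begin{prop}\label{prop:stability}
There are $\delta_0,C>0$ with the following property. Let $\omega_0$ be smooth, of mean zero, with $\omega_0'(0)>0$ and $d(\omega_0)\le\delta_0$. Then for every $\nu\ge0$ the solution is global, and $\norm{\omega(t)}_{H^1}\le C\omega_0'(0)\,e^{-\nu t}$.
\end{prop}

We work in the frame of the particle which starts at $\pi$. That is, we replace $\omega(t,x)$ by $\omega(t,x+y(t))$, where $y'=u(t,\pi+y)$ and $y(0)=0$. This replaces $u$ by $u-u(t,\pi)$ in \eqref{eq:DG} and leaves the Sobolev norms unchanged. Write $[f,h]:=fh_x-f_xh$ and
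\begin{equation*}
    \omega=\lambda\sin x+\eta,\qquad \lambda(t)=\lambda(0)e^{-\nu t}>0,\qquad v:=\Lambda^{-1}\eta-(\Lambda^{-1}\eta)(\pi).
\end{equation*}
Then $v_x=-H\eta$ and
\begin{equation}\label{eq:eta}
    \eta_t=\lambda L\eta-[v,\eta]-\nu\Lambda^\sigma\eta,\qquad L\eta:=-[\sin x,\eta-v].
\end{equation}
We also set $N:=\norm{\eta}_{L^\infty}+\norm{H\eta}_{L^\infty}$, so that $N\le CZ$.

\begin{lem}\label{lem:LY}
If $K_0$ is large enough, every smooth solution of \eqref{eq:eta} satisfies
\begin{align}
    \frac d{dt}Z^2&\le(C\lambda+CZ-2\nu)\,Z^2, \label{eq:Z}\\
    \frac d{dt}\norm{\eta}_X^2&\le\Big(CN-\frac\lambda4\Big)\norm{\eta}_X^2+C\lambda\norm{\eta}_{L^2}^2 . \label{eq:LY}
\end{align}
\end{lem}

\begin{proof}
1) Let $f$ be smooth, of mean zero, with Fourier coefficients $f_n$. The function $(f+iHf)^2$ only has frequencies $n\ge2$, and its coefficient at $n=2$ is $4f_1^2$. Hence
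\begin{equation}\label{eq:hilbert}
\begin{gathered}
    \int W(Hf)^2=\int Wf^2,\qquad \int\sin x\,fHf=0,\\
    \Big|\int W\sin x\,fHf\Big|\le C\abs{f_1}^2 .
\end{gathered}
\end{equation}
Next, $\int Wf_x^4=-\int f\,(W_xf_x^3+3Wf_x^2f_{xx})$ and $W_x^2\le2W$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:GN}
    \Big(\int Wf_x^4\Big)^{1/2}\le C\norm{f}_{L^\infty}\Big(\norm{f_x}_{L^2}+\big\Vert\sqrt Wf_{xx}\big\Vert_{L^2}\Big).
\end{equation}
Finally, with $s_n=\abs n^\sigma$, Parseval's identity gives
\begin{equation}\label{eq:visc}
\begin{split}
    \int Wf\Lambda^\sigma f&=\frac\pi2\sum_n(s_n+s_{n+1})\abs{f_n+f_{n+1}}^2-\frac\pi2\sum_n(s_{n+1}-2s_n+s_{n-1})\abs{f_n}^2\\
    &\ge-C\big\Vert\Lambda^{\sigma/2-1}f\big\Vert_{L^2}^2 .
\end{split}
\end{equation}

2) Let $w:=\lambda\sin x+v$. Differentiating \eqref{eq:eta}, we get
\begin{equation}\label{eq:eta1}
    \eta_{xt}+w\eta_{xx}=\lambda\sin x\,(v_{xx}+v-\eta)+v_{xx}\eta-\nu\Lambda^\sigma\eta_x .
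\end{equation}
We multiply by $2\eta_x$, integrate, and use \eqref{eq:hilbert} with $f=\eta_x$:
\begin{equation}\label{eq:Z2}
    \frac d{dt}Z^2\le\lambda\int\cos x\,\eta_x^2+C\lambda\norm{\eta}_{L^2}Z+CNZ^2-2\nu\big\Vert\Lambda^{\sigma/2}\eta_x\big\Vert_{L^2}^2 .
\end{equation}
This implies \eqref{eq:Z}. An integration by parts also shows that
\begin{equation}\label{eq:Z3}
    \int\cos x\,\eta_x^2=-Z^2+\int W\eta_x^2\le-Z^2+C\norm{\eta}_{L^2}(Y+Z).
\end{equation}

3) Differentiating \eqref{eq:eta1}, we get
\begin{multline*}
    \eta_{xxt}+w\eta_{xxx}+w_x\eta_{xx}=\lambda\sin x\,v_{xxx}+\lambda R+v_{xxx}\eta+v_{xx}\eta_x-\nu\Lambda^\sigma\eta_{xx},
\end{multline*}
where $R=\sin x\,(v_x-\eta_x)+\cos x\,(v_{xx}+v-\eta)$ satisfies $\norm{R}_{L^2}\le CZ$. We multiply by $2W\eta_{xx}$ and integrate. The transport terms contribute $\int(wW_x-w_xW)\eta_{xx}^2$ to the derivative of $Y^2$. Now $\sin x\,W_x-\cos x\,W=-W$, and $\abs{vW_x}\le CNW$ because $v(\pi)=0$. So this contribution is at most $(CN-\lambda)Y^2$. The two terms with $v_{xxx}$ are estimated by \eqref{eq:hilbert}. The term $v_{xx}\eta_x$ is estimated by \eqref{eq:GN}, with $f=\eta$ and $f=H\eta$, and the last term by \eqref{eq:visc}. Altogether,
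\begin{equation*}
    \frac d{dt}Y^2\le-\lambda Y^2+C\lambda\big(YZ+\norm{\eta}_{L^2}^2\big)+CN(Y+Z)^2+C\nu\big\Vert\Lambda^{\sigma/2}\eta_x\big\Vert_{L^2}^2 .
\end{equation*}
Choose $K_0$ so that $2K_0\ge C$ and $CYZ\le\frac12(Y^2+K_0Z^2)$. Adding $K_0$ times \eqref{eq:Z2}, and using \eqref{eq:Z3} and Young's inequality, we obtain \eqref{eq:LY}.
\end{proof}

For the linear flow we use the following result of Lei, Liu and Ren \cite[Section~3.2]{LLR20}. Let $L_0$ be defined like $L$, but with $v$ normalized by $v(0)=0$. If $\zeta_0\in H^1$ has mean zero, $\zeta_0(0)=0$ and $\zeta_0'/\sin(x/2)\in L^2$, then $\zeta(t)=e^{tL_0}\zeta_0$ satisfies
\begin{equation}\label{eq:LLR}
    \norm{\frac{\zeta_x(t)}{\sin(x/2)}}_{L^2}\le Ce^{-3t/8}\norm{\frac{\zeta_0'}{\sin(x/2)}}_{L^2}.
\end{equation}

\begin{lem}\label{lem:linear}
Let $\eta_0$ be smooth, of mean zero, with $\eta_0'(0)=0$. Then $\norm{e^{tL}\eta_0}_{H^1}\le Ce^{-3t/8}\norm{\eta_0}_X$.
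\end{lem}

\begin{proof}
Let $\zeta_0:=\eta_0-\eta_0(0)\cos x$. By Hardy's inequality near $0$, the norm on the right of \eqref{eq:LLR} is at most $C\norm{\eta_0}_X$. We have $L\cos x=-\cos x$ and $L\zeta=L_0\zeta+\ell(\zeta)\cos x$, where $\ell(\zeta):=(\Lambda^{-1}\zeta)(\pi)-(\Lambda^{-1}\zeta)(0)$. Hence $e^{tL}\eta_0=\zeta(t)+\beta(t)\cos x$, with $\beta'=-\beta+\ell(\zeta)$ and $\beta(0)=\eta_0(0)$. By \eqref{eq:LLR}, both terms decay at the stated rate.
\end{proof}

\begin{lem}\label{lem:step}
There are $T,\delta,\varepsilon,C>0$, with $\varepsilon T\le1/2$, such that the following holds in the moving frame. If $\omega_0'(0)=1$, $d(\omega_0)\le\delta$ and $\nu\le\varepsilon$, then the solution exists on $[0,T]$, satisfies $\norm{\omega(t)}_{H^1}\le C$ there, and
\begin{equation*}
    \abs{e^{\nu T}\omega_x(T,0)-1}\le d(\omega_0),\qquad d(\omega(T))\le\tfrac12d(\omega_0).
\end{equation*}
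\end{lem}

\begin{proof}
Take $\lambda(0)=1$, so that $\eta_0'(0)=0$ and $\norm{\eta_0}_X=d:=d(\omega_0)$. Let $T$ be given and $\varepsilon T\le1/2$, so that $1/2\le\lambda\le1$ on $[0,T]$. If $\delta$ is small, depending on $T$, then \eqref{eq:LY} shows that the solution exists on $[0,T]$, with $\norm{\eta}_X\le C_Td$ and $CN\le1/16$.

The difference $\xi:=\eta-e^{tL}\eta_0$ vanishes at $t=0$ and solves
\begin{equation*}
    \xi_t=L\xi+(\lambda-1)L\eta-[v,\eta]-\nu\Lambda^\sigma\eta .
\end{equation*}
We have $\int\xi L\xi\le C\norm{\xi}_{L^2}^2$, $\norm{L\eta}_{L^2}\le C_Td$ and $\norm{[v,\eta]}_{L^2}\le C_Td^2$. Since $\sigma\le2$, we also have $\abs{\int\xi\Lambda^\sigma\eta}\le\norm{\xi}_{H^1}\norm{\eta}_{H^1}\le C_Td^2$. Gronwall's lemma gives $\norm{\xi}_{L^2}^2\le C_T(\delta^2+\varepsilon)d^2$. Returning to \eqref{eq:LY} and using Lemma~\ref{lem:linear}, we find
\begin{equation*}
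\begin{split}
    \norm{\eta(T)}_X^2&\le e^{-T/16}d^2+C\int_0^Te^{-(T-t)/16}\norm{\eta(t)}_{L^2}^2dt\\
    &\le\big(Ce^{-T/16}+C_T(\delta^2+\varepsilon)\big)\,d^2 .
\end{split}
\end{equation*}
The factor in front of $d^2$ can be made as small as we wish, by choosing first $T$ and then $\delta$ and $\varepsilon$. As $\omega_x(T,0)=e^{-\nu T}+\eta_x(T,0)$ and $\abs{\eta_x(T,0)}\le C\norm{\eta(T)}_X$, the two claimed inequalities follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $\delta_0\le\min(\delta,1/4)$. Starting from $t_0=0$, define $p_j:=\omega_x(t_j,0)$ and, as long as $\nu\le\varepsilon p_j$, $t_{j+1}:=t_j+T/p_j$. By Lemma~\ref{lem:step}, the scaling \eqref{eq:scaling} and induction,
\begin{equation*}
    d(\omega(t_j))\le2^{-j}\delta_0,\qquad \tfrac12p_0\le e^{\nu t_j}p_j\le2p_0,
\end{equation*}
and $\norm{\omega(t)}_{H^1}\le Cp_0e^{-\nu t}$ on each $[t_j,t_{j+1}]$. If the construction never stops, then $t_j\to\infty$ and we are done.

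Otherwise $\nu>\varepsilon p_j$ for some $j$. By a time shift and \eqref{eq:scaling}, we may assume that $t_j=0$, $p_j=1$ and $\nu>\varepsilon$. We take $\lambda(0)=1$. As long as $e^{\nu t}Z\le1$, inequality \eqref{eq:Z} gives $e^{\nu t}Z\le e^{C/\varepsilon}\delta_0$. If $\delta_0<e^{-C/\varepsilon}$, this bound persists for all time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $\mathcal U$ be the set of smooth data of mean zero which have an $H^3$ neighbourhood on which the conclusion holds, for all $\nu\ge0$, with a single constant $C$. It is open, and it is invariant under rotations and, by \eqref{eq:scaling}, under multiplication by positive constants. Let $\bar\omega_0\in\K_+$. To show that $\bar\omega_0\in\mathcal U$, we distinguish three ranges of $\nu$.

1) \emph{Small viscosity.} Let $\bar\omega$ be the inviscid solution. It is odd, so the moving frame is the fixed one. Take $\lambda=\bar\omega_0'(0)$ and $\eta=\bar\omega-\lambda\sin x$. By Theorem~\ref{thm:relax}, $\norm{\eta}_{L^\infty}\le Ce^{-ct}$. By the logarithmic inequality \eqref{eq:log} below,
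\begin{equation*}
    N\le Ce^{-ct/2}\,\Phi,\qquad \Phi:=\log\big(e+\norm{\eta}_X^2\big).
\end{equation*}
Now \eqref{eq:LY} gives $\Phi'\le Ce^{-ct/2}\Phi$. Hence $\Phi$ is bounded and $N\to0$. Using \eqref{eq:LY} once more, we get $\norm{\eta}_X\to0$. So $d(\bar\omega(T_0))<\delta_0$ for some $T_0$. By Proposition~\ref{prop:local}(b), the same inequality holds for all data near $\bar\omega_0$ and all $\nu$ in some interval $[0,\nu_1]$. Proposition~\ref{prop:stability} applies from time $T_0$ on.

2) \emph{Large viscosity.} Proposition~\ref{prop:local}(c) covers all data near $\bar\omega_0$ when $\nu$ exceeds some $\nu_2$.

3) \emph{Intermediate viscosity.} Let $\bar\nu\in[\nu_1,\nu_2]$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:local}(a), the solution with datum $\bar\omega_0$ and viscosity $\bar\nu$ has $H^1$ norm less than $c_0\bar\nu$ at some time. By Proposition~\ref{prop:local}(b) and (c), the conclusion holds for all $(\omega_0,\nu)$ near $(\bar\omega_0,\bar\nu)$. Finitely many such neighbourhoods cover $[\nu_1,\nu_2]$.
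\end{proof}

% ----------------------------------------------------------------

\appendix

\section{Local existence and continuity}
\label{sec:local}

We recall the usual energy method, see \cite{BKM84,OSW08,Wun11}, in order to check that the constants are uniform in $\nu$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $k\ge1$. After one integration by parts, the nonlinear terms in the $H^k$ energy identity are of the form $\int\partial_x^ju_x\,\partial_x^{k-j}\omega\,\partial_x^k\omega$ with $0\le j\le k$. As $\norm{u_x}_{H^k}\le\norm{\omega}_{H^k}$, the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{eq:energy}
    \frac d{dt}\norm{\omega}_{H^k}^2+2\nu\big\Vert\Lambda^{\sigma/2}\omega\big\Vert_{H^k}^2\le C_kB\norm{\omega}_{H^k}^2,
\end{equation}
where $B:=\norm{\omega}_{L^\infty}+\norm{u_x}_{L^\infty}\le C\norm{\omega}_{H^1}$. For two solutions $\omega,\bar\omega$ with viscosities $\nu,\bar\nu$, the $L^2$ energy identity gives
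\begin{equation}\label{eq:difference}
    \frac d{dt}\norm{\omega-\bar\omega}_{L^2}\le C\big(\norm{\omega}_{H^1}+\norm{\bar\omega}_{H^1}\big)\norm{\omega-\bar\omega}_{L^2}+\abs{\nu-\bar\nu}\norm{\bar\omega}_{H^2},
\end{equation}
the last term being absent if $\nu=\bar\nu$. Estimate \eqref{eq:energy} also holds for the Galerkin approximations. It gives a smooth solution for a time which depends only on $\norm{\omega_0}_{H^1}$, and \eqref{eq:difference} gives uniqueness.

(a) Let $f$ have mean zero and $\norm{f}_{L^\infty}\le b$. The $j$-th Littlewood--Paley block of $\partial_x\Lambda^{-\alpha}f$ is bounded by $C\min(b,2^{-j/2}\norm{f}_{H^1})$. Summing over $j$, we get
\begin{equation}\label{eq:log}
    \norm{\partial_x\Lambda^{-\alpha}f}_{L^\infty}\le Cb\,\log\big(e+\norm{f}_{H^1}/b\big).
\end{equation}
With \eqref{eq:energy}, a bound on $\norm{\omega}_{L^\infty}$ thus bounds $\norm{\omega}_{H^1}$ on finite intervals, and the solution extends. If $\norm{\omega}_{L^\infty}\le Ce^{-ct}$, with constants which may now depend on the solution, then $B\le Ce^{-ct/2}\log(e+\norm{\omega}_{H^1})$. So $\norm{\omega}_{H^1}$ is bounded, $B$ is integrable, and $\norm{\omega}_{H^2}$ is bounded. By interpolation, $\norm{\omega}_{H^1}\to0$.

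(b) As long as $\norm{\omega-\bar\omega}_{H^1}\le1$, estimate \eqref{eq:energy} bounds $\omega$ in $H^3$, and \eqref{eq:difference} shows that $\omega-\bar\omega\to0$ in $L^2$. By interpolation the convergence holds in $H^2$. Hence the condition persists on $[0,T]$.

(c) By \eqref{eq:energy}, the function $z=e^{\nu t}\norm{\omega}_{H^1}$ satisfies $z'\le Ce^{-\nu t}z^2$. We may take $c_0=1/(2C)$.

(d) The solutions with data $e^{\varepsilon\partial_x^2}\omega_0$ are bounded in $H^1$ on a common interval $[0,T]$. By \eqref{eq:difference} they converge in $C([0,T],L^2)$. Interpolating $H^k$ between $L^2$ and $H^{k+\sigma/2}$ in \eqref{eq:energy}, we see that $z=\norm{\omega}_{H^k}^2$ satisfies $z'\le Cz-c\nu z^{1+\sigma/(2k)}$. This bounds $z(t)$ for $t>0$, independently of $z(0)$. So the limit is a smooth solution for $t>0$. It is weakly continuous in $H^1$ at $t=0$, and $\limsup_{t\to0}\norm{\omega(t)}_{H^1}\le\norm{\omega_0}_{H^1}$ by \eqref{eq:energy}. It is therefore continuous in $H^1$. Uniqueness follows from \eqref{eq:difference}.
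\end{proof}

% ----------------------------------------------------------------

\section{Proof of Proposition~\ref{prop:quadratic}}
\label{sec:proof_prop}

Write $\omega=\sum_{j\ge1}\omega_j\sin jx$. For $n\ge1$, set
\begin{equation*}
    b_n:=\sum_{j\ge n}\omega_j,\qquad \theta_n:=(n-1)b_n+(n+1)b_{n+1},\qquad \Sigma_n:=\sum_{j=1}^nj(j-1)b_j,
\end{equation*}
and
\begin{equation*}
    q_n:=(b_n-b_{n+1})\Big[(n^3-n)(b_n+b_{n+1})-2\Sigma_n\Big].
\end{equation*}
The sequences $b_n$, $\theta_n$ and $q_n$ decrease rapidly.

\begin{lem}\label{lem:fourier}
We have $\theta=-\sum_{n\ge1}\theta_n\sin nx$ and
\begin{equation*}
    2\int_0^\pi\theta\,(Su)_x\,dx=\pi\sum_{j\ge1}j^{-\alpha}q_j .
\end{equation*}
\end{lem}

\begin{proof}
Congruences are taken modulo $2$. The quotient $\sin jx/\sin x$ is the sum of the $e^{ilx}$ with $\abs l<j$ and $l\equiv j-1$. Hence
\begin{equation*}
    \Big(\frac{\sin jx}{\sin x}\Big)_x=-2\sum_{0<l<j,\ l\equiv j-1}l\sin lx .
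\end{equation*}
Multiplying by $1+\cos x$ gives $-\sum_{n<j}2n\sin nx-(j-1)\sin jx$. This proves the first claim for $\omega=\sin jx$, and so in general. Multiplying instead by $\sin x$ and differentiating gives
\begin{equation*}
    (S\sin jx)_x=-j(j-1)\sin jx+2\sum_{0<n<j,\ n\equiv j}n\sin nx .
\end{equation*}
Therefore
\begin{equation*}
    2\int_0^\pi\theta\,(Su)_x\,dx=\pi\sum_{j\ge1}j^{-\alpha}\omega_j\Big[j(j-1)\theta_j-2\sum_{0<n<j,\ n\equiv j}n\theta_n\Big].
\end{equation*}
As $n\theta_n=n(n-1)b_n+(n+1)nb_{n+1}$, the inner sum equals $\Sigma_j-j(j-1)b_j$. The bracket is thus $(j^3-j)(b_j+b_{j+1})-2\Sigma_j$. Since $\omega_j=b_j-b_{j+1}$, the second claim follows.
\end{proof}

\begin{lem}\label{lem:squares}
The partial sums
\begin{equation*}
    T_J:=\sum_{n=1}^J\frac1n\Big(q_n-\frac{\theta_n^2}4\Big)
\end{equation*}
satisfy $T_1\le0$, and $T_J\le-\theta_2^2/72$ for $J\ge2$.
\end{lem}

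\begin{proof}
Fix $J$. Set $\psi_J=\psi_{J+1}:=b_{J+1}$, and define $\psi_{J-1},\dots,\psi_0$ successively by
\begin{equation}\label{eq:psi}
    b_n=n\psi_{n-1}-(n-1)\psi_n .
\end{equation}
Then \eqref{eq:psi} holds for $1\le n\le J+1$. With $d_n:=\psi_{n-1}-\psi_n$, we have $d_{J+1}=0$ and $b_n-b_{n+1}=n(d_n-d_{n+1})$ for $n\le J$. Summing by parts, we get
\begin{equation*}
    \sum_{n=1}^J\frac{q_n}n=\sum_{n=2}^Jb_n\Big[(2n-1)b_n-2n(n-1)d_n\Big]-(J^2-1)\psi_J^2 .
\end{equation*}
By \eqref{eq:psi}, the bracket equals $n\psi_{n-1}+(n-1)\psi_n$. The $n$-th term of the last sum is thus $n^2\psi_{n-1}^2-(n-1)^2\psi_n^2$, and
\begin{equation}\label{eq:sumq}
    \sum_{n=1}^J\frac{q_n}n=4\sum_{n=1}^Jn\psi_n^2-2J(J+1)\psi_J^2 .
\end{equation}
On the other hand, \eqref{eq:psi} gives, for $1\le n\le J$,
\begin{equation*}
    \theta_n=n(4\psi_n+\chi_n),\qquad \chi_n:=(n-1)\psi_{n-1}-(n+1)\psi_{n+1}.
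\end{equation*}
The sum $\sum_{n=1}^Jn\psi_n\chi_n$ telescopes to $-J(J+1)\psi_J^2$. Hence
\begin{equation}\label{eq:sumtheta}
    \sum_{n=1}^J\frac{\theta_n^2}{4n}=4\sum_{n=1}^Jn\psi_n^2-2J(J+1)\psi_J^2+\frac14\sum_{n=1}^Jn\chi_n^2 .
\end{equation}
Subtracting \eqref{eq:sumtheta} from \eqref{eq:sumq}, we arrive at
\begin{equation*}
    T_J=-\frac14\sum_{n=1}^Jn\chi_n^2\le0 .
\end{equation*}
If $J\ge2$, then $\chi_1=-2\psi_2$ and $\theta_2=-4\chi_1+2\chi_2$. By the Cauchy--Schwarz inequality, $\theta_2^2\le18(\chi_1^2+2\chi_2^2)\le-72\,T_J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
By Lemma~\ref{lem:fourier} and Abel summation,
\begin{multline*}
    2\int_0^\pi\theta\,(Su)_x\,dx-\frac12\int_0^\pi\theta\,\Lambda^{-\alpha}\theta\,dx=\pi\sum_{n\ge1}n^{-\alpha}\Big(q_n-\frac{\theta_n^2}4\Big)\\
    =\pi\lim_{J\to\infty}\Big[\sum_{n=1}^{J-1}\big(n^{1-\alpha}-(n+1)^{1-\alpha}\big)T_n+J^{1-\alpha}T_J\Big].
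\end{multline*}
Since $\alpha\ge1$, the coefficients of $T_1,\dots,T_J$ are nonnegative, and those of $T_2,\dots,T_J$ add up to $2^{1-\alpha}$. By Lemma~\ref{lem:squares}, the right-hand side is at most $-\pi\,2^{1-\alpha}\theta_2^2/72$. As $\theta_2=-\frac2\pi\int_0^\pi\theta\sin2x\,dx$, this is the claimed inequality.
\end{proof}

% ----------------------------------------------------------------

\begin{thebibliography}{99}

\bibitem{ALSS24}
D.~M. Ambrose, P.~M. Lushnikov, M.~Siegel and D.~A. Silantyev, \emph{Global existence and singularity formation for the generalized Constantin--Lax--Majda equation with dissipation: the real line vs.\ periodic domains}, Nonlinearity \textbf{37} (2024); arXiv:2207.07548.

\bibitem{BE85}
D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BKM84}
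J.~T. Beale, T.~Kato and A.~Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{Che20}
J.~Chen, \emph{Singularity formation and global well-posedness for the generalized Constantin--Lax--Majda equation with dissipation}, Nonlinearity \textbf{33} (2020); arXiv:1908.09385.

\bibitem{Che25}
J.~Chen, \emph{On the regularity of the De Gregorio model for the 3D Euler equations}, J. Eur. Math. Soc. \textbf{27} (2025), 1619--1677.

\bibitem{CHH21}
J.~Chen, T.~Y. Hou and D.~Huang, \emph{On the finite time blowup of the De Gregorio model for the 3D Euler equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 1282--1350.

\bibitem{CO00}
X.~Chen and H.~Okamoto, \emph{Global existence of solutions to the Proudman--Johnson equation}, Proc. Japan Acad. Ser. A \textbf{76} (2000), 149--152.

\bibitem{CLM85}
P.~Constantin, P.~D. Lax and A.~Majda, \emph{A simple one-dimensional model for the three-dimensional vorticity equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 715--724.

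\bibitem{DeG90}
S.~De Gregorio, \emph{On a one-dimensional model for the three-dimensional vorticity equation}, J. Stat. Phys. \textbf{59} (1990), 1251--1263.

\bibitem{EKW12}
J.~Escher, B.~Kolev and M.~Wunsch, \emph{The geometry of a vorticity model equation}, Commun. Pure Appl. Anal. \textbf{11} (2012), 1407--1419.

\bibitem{GS25}
N.~Guillen and L.~Silvestre, \emph{The Landau equation does not blow up}, Acta Math. \textbf{234} (2025).

\bibitem{HQS26}
T.~Y. Hou, X.~Qin and P.~Song, \emph{The periodic generalized Constantin--Lax--Majda equation II: global regularity and singularity formation}, arXiv:2611.36523.

\bibitem{JSS19}
H.~Jia, S.~Stewart and V.~\v{S}ver\'ak, \emph{On the De Gregorio modification of the Constantin--Lax--Majda model}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 1269--1304.

\bibitem{KL99}
G.~Keller and C.~Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 141--152.

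\bibitem{LLR20}
Z.~Lei, J.~Liu and X.~Ren, \emph{On the Constantin--Lax--Majda model with convection}, Comm. Math. Phys. \textbf{375} (2020), 765--783; arXiv:1811.09754.

\bibitem{OSW08}
H.~Okamoto, T.~Sakajo and M.~Wunsch, \emph{On a generalization of the Constantin--Lax--Majda equation}, Nonlinearity \textbf{21} (2008), 2447--2461.

\bibitem{Sch86}
S.~Schochet, \emph{Explicit solutions of the viscous model vorticity equation}, Comm. Pure Appl. Math. \textbf{39} (1986), 531--537.

\bibitem{SLSA24}
D.~A. Silantyev, P.~M. Lushnikov, M.~Siegel and D.~M. Ambrose, \emph{Exact periodic solutions of the generalized Constantin--Lax--Majda equation with dissipation}, arXiv:2411.01891.

\bibitem{Wun11}
M.~Wunsch, \emph{The generalized Constantin--Lax--Majda equation revisited}, Commun. Math. Sci. \textbf{9} (2011), 929--936.

\end{thebibliography}

\end{document}
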